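\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pout}{P_{\mathtt{out}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Multi-Hop Relaying with Hardware Impairments:\\ Exact Outage Probability and the Limits of Closed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
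\maketitle

\begin{abstract}
The outage probability (OP) of dual-hop amplify-and-forward relaying with hardware impairments is known to be a finite sum of Bessel functions under Nakagami-$m$ fading with integer shape parameters. This paper treats any number $N$ of hops, arbitrary real shapes, and any mixture of fixed and variable gain relays. We express the exact OP as a series that converges geometrically at every threshold below the ceiling set by the impairments. We then decide, for all parameter values, whether a closed form exists, allowing any finite combination of Bessel, Whittaker, Gauss hypergeometric, and other second-order functions and their antiderivatives. It exists exactly in three cases: one hop, two hops with fixed gain and an integer first shape, and two hops with variable gain and two integer shapes. We also find the exact order $r$ of the differential equation satisfied by the end-to-end density; generically, $r\geq 2^{N-1}$. Outside the three cases, for every fixed gain chain and almost every other chain, the OP cannot be built from equations of order below $r$, even with the help of Meijer $G$-functions of algebraic arguments.
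\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{elays} extend the range of wireless links, but their transceivers add distortion, which accumulates along an amplify-and-forward (AF) chain. Bj\"ornson, Matthaiou, and Debbah \cite{BMD} quantified this effect for two hops. Their main result \cite[Theorem~1]{BMD} gives the outage probability (OP) under Nakagami-$m$ fading as a finite sum of Bessel functions, extending ideal-hardware formulas such as those in \cite{ST}. It is limited to two hops and to integer shape parameters. The latter assumption is presented there as an algebraic convenience.

Much work has addressed these two limitations. For two hops with non-integer shapes, exact expressions use bivariate Fox $H$-functions; see \cite{XWA} for variable gain and ideal hardware, and \cite{SC} for fixed gain with impairments. For longer chains with ideal hardware there are bounds \cite{HA,KTM}, asymptotics at high signal-to-noise ratio (SNR) \cite{CWH}, multivariate $H$-function expressions \cite{BZ}, and an exact transform representation for variable gain that is inverted numerically \cite{BS}. The closest work with impairments is \cite{SC}. It derives the $N$-hop signal-to-noise-and-distortion ratio (SNDR) and allows more general fading than we do, but its $N$-hop fixed gain distribution is an approximation. To our knowledge, it was not known whether a formula like that of \cite{BMD} exists for longer chains or for non-integer shapes. We settle this question through the following results.
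\begin{itemize}
\item We obtain the exact OP for all numbers of hops, real shapes, and gain patterns, with a bound on the truncation error (Theorem~\ref{th:series}).
\item For all parameter values, we find the minimal order $r$ of a linear differential equation for the end-to-end density (Theorem~\ref{th:order}) and decide whether the OP has a closed form (Theorem~\ref{th:closed}). The only hypothesis of \cite[Theorem~1]{BMD} that can be dropped while keeping a closed form is the integrality of the second shape under fixed gain.
\item Under an explicit condition, which always holds for fixed gain and almost always otherwise, we show that functions of order below $r$ do not suffice (Theorem~\ref{th:sl}).
\end{itemize}

Differential equations have been used to evaluate wireless performance measures in \cite{STK}. The Galois-theoretic obstruction to solving an equation by lower-order ones is due to Singer \cite{Si85,Si88}, and the strategy of computing Galois groups from local data follows Katz \cite{Katz}. Our contribution is to find these data for relay chains.

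Section~\ref{sec:model} sets up the model and Section~\ref{sec:op} gives the OP. Section~\ref{sec:limits} concerns closed forms, Section~\ref{sec:ill} gives examples, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Notation}
We write $\E\{\cdot\}$ for expectation, $u^+=\max(u,0)$, and $(u)_k=u(u+1)\cdots(u+k-1)$. The bracket $[\mathcal A]$ is $1$ if the statement $\mathcal A$ is true and $0$ otherwise. Tricomi's confluent hypergeometric function is $U$, the Laguerre polynomials are $L_j^{(\alpha)}$, and $K_\nu$ is the modified Bessel function of the second kind.

\section{Signal and System Model}\label{sec:model}

\subsection{System Model: Multi-Hop Relaying with Non-Ideal Hardware}
We apply the model of \cite{BMD} to each of $N$ hops:
\begin{equation}
y_i=h_i(s_i+\eta_i)+\nu_i,\qquad i=1,\ldots,N.
\end{equation}
Given the channels, the signal $s_i$ has power $p_i$, with $p_1=P_1$. The distortion $\eta_i\sim\mathcal{CN}(0,\kappa_i^2p_i)$ and the noise $\nu_i\sim\mathcal{CN}(0,\sigma_i^2)$ are independent of $s_i$ and of each other. The received power is thus $R_i=|h_i|^2p_i(1+\kappa_i^2)+\sigma_i^2$. The channel gains are $|h_i|^2=\beta_iX_i$, where the $X_i\sim\mathrm{Gamma}(\alpha_i,1)$ are independent and $\alpha_i,\beta_i>0$ are arbitrary.

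Relay $i$ sends $s_{i+1}=G_iy_i$. It has either a \emph{fixed gain}, meaning any constant $G_i>0$, or the \emph{variable gain} $G_i=\sqrt{P_{i+1}/R_i}$. Cutting the chain at its variable gain relays divides it into $S$ \emph{segments}. A fixed gain chain has $S=1$ and a variable gain chain has $S=N$.

\subsection{End-to-End SNDR}
Let $d=\prod_{i=1}^N(1+\kappa_i^2)-1$ and
\begin{equation}
q_i=\frac{\sigma_i^2}{\beta_i(1+\kappa_i^2)}\times
\begin{cases}1/P_i,&\text{if hop $i$ begins a segment},\\ 1/(G_{i-1}^2\sigma_{i-1}^2),&\text{otherwise}.\end{cases}
\end{equation}
When discussing a single segment, we renumber its hops as $1,\ldots,n$ and put
\begin{equation}
Y_{n+1}=1,\qquad Y_k=1+\frac{q_kY_{k+1}}{X_k},\qquad V_k=\prod_{j\le k}\frac{q_j}{X_j},\qquad Y=Y_1=1+\sum_{k=1}^nV_k.
\end{equation}
Let $T$ be the product of the variables $Y$ of all segments. The next lemma combines the known SNDR formulas for the two pure protocols \cite{HA,SC}.

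\begin{lemma}\label{lem:sndr}
The end-to-end SNDR $\gamma$ satisfies $1+1/\gamma=(1+d)T$. Hence $\Pout(x)\triangleq\Pr\{\gamma\le x\}$ equals $1$ for $x\ge1/d$, while for $0<x<1/d$
\begin{equation}
\Pout(x)=\Pr\{T\ge\tau\},\qquad \tau\triangleq\frac{1+1/x}{1+d}>1.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Hop $i$ multiplies the useful fraction of the power by $|h_i|^2p_i/R_i$. With $u_i=R_i/\sigma_i^2$, this gives $1+1/\gamma=(1+d)\prod_iu_i/(u_i-1)$. Within a segment, $u_k=1+u_{k-1}X_k/q_k$ with $u_0=1$. The segment therefore contributes the factor $u_nV_n=Y$.
\end{IEEEproof}

Throughout, $t=\tau-1$ and $f$ is the density of $T$.

\section{Outage Probability Analysis}\label{sec:op}

For a segment, define $\varphi_{n+1}(s)=\Gamma(-s)$ and, for $k=n,\ldots,1$,
\begin{equation}\label{eq:phi}
\varphi_k(s)=-\frac1{\Gamma(\alpha_k)}\sum_{p}\Res_{u=p}\ \Gamma(u-s)\,q_k^u\,\Gamma(\alpha_k-u)\,\varphi_{k+1}(u).
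\end{equation}
Here $p$ runs over the set $\{0,\alpha_k,\ldots,\alpha_n\}+\Z_{\ge0}$, and $s$ lies outside this set. Put $\mu(s)=\varphi_1(s)/\Gamma(-s)$, and let $M(s)$ be the product of the functions $\mu$ of all segments.

\begin{theorem}\label{th:series}
The series \eqref{eq:phi} converge to meromorphic functions, and $M(s)=\E\{T^s\}$ for $\Re s<\min_i\alpha_i$. For every chain and every $0<x<1/d$,
\begin{equation}\label{eq:series}
\Pout(x)=-\sum_{p\in\{\alpha_1,\ldots,\alpha_N\}+\Z_{\ge0}}\ \Res_{s=p}\ \frac{M(s)}{s}\,\tau^{-s}.
\end{equation}
Keeping only the terms with $p\le K$, for an integer $K\geq1$, causes an error of at most $C\tau^{-K}e^{C\sqrt K}$, where $C$ does not depend on $x$ or $K$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proofs}.
\end{IEEEproof}

Each term of \eqref{eq:series} is $\tau^{-p}$ times a polynomial in $\log\tau$ whose coefficients do not depend on the threshold. The following case is particularly explicit.

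\begin{corollary}
Suppose that all relays have variable gain and no two shapes differ by an integer. With $\mu_l(s)=q_l^{\alpha_l}\Gamma(\alpha_l-s)U(\alpha_l-s,\alpha_l+1,q_l)/\Gamma(\alpha_l)$,
\begin{equation}
\Pout(x)=\sum_{j=0}^\infty\sum_{i=1}^N\frac{q_i^{\alpha_i}L_j^{(\alpha_i)}(q_i)}{\Gamma(\alpha_i)(\alpha_i+j)}\,\tau^{-\alpha_i-j}\prod_{l\ne i}\mu_l(\alpha_i+j).
\end{equation}
\end{corollary}
\begin{IEEEproof}
The integral representation of $U$ gives $\E\{(1+q_l/X_l)^s\}=\mu_l(s)$. All poles in \eqref{eq:series} are simple, and $U(-j,\alpha+1,q)=(-1)^jj!L_j^{(\alpha)}(q)$.
\end{IEEEproof}

\section{Fundamental Limits: Existence of Closed Forms}\label{sec:limits}

\subsection{The Order of a Chain}
For a segment of length $n$ and $a\in\C$, let $\cK_a$ be the following list of $2^n$ integers. For each $0\le j<n$, it contains $2^{n-1-j}$ copies of $\#\{k\le j:\alpha_k-a\in\Z\}$. Its last entry is $\#\{k\le n:\alpha_k-a\in\Z\}+[a\in\Z]$. The \emph{index list} of the segment is $1-\cK_0$, taken entrywise. For a single hop it is $(1,-1)$ if the shape is an integer and $(1,0)$ otherwise.

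Two segments are \emph{similar} if they have the same length and the same $q_k$, and their corresponding shapes differ by integers. A \emph{state} selects one position in the index list of each segment, where selections that differ by a permutation of similar segments are identified. The \emph{value} $e$ of a state is the sum of the selected entries. Let $\chi$ be the number of states, so that $\chi=2^N$ if no two segments are similar, and define
\begin{equation}\label{eq:r}
r\triangleq\sum_{\text{states}}e^+.
\end{equation}

\begin{theorem}\label{th:order}
For every chain, $f$ satisfies an irreducible homogeneous linear differential equation of order $r$ over $\C(\tau)$, and hence none of lower order. Moreover, $r\ge\chi/2$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proofs}.
\end{IEEEproof}

\subsection{Classification of Closed Forms}
A \emph{$k$-tower} is a finite sequence of differential fields of meromorphic germs in which each field is either a finite extension of its predecessor, or is generated by the solutions of a homogeneous linear differential equation of order at most $k$ over its predecessor. A function is \emph{$k$-expressible} if it lies in a $k$-tower over $\C(x)=\C(\tau)$. It has a \emph{closed form} if it is $2$-expressible.

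This is a generous definition. It admits arithmetic, roots, derivatives, and antiderivatives. It also admits exponentials, logarithms, and Bessel, Whittaker, incomplete gamma, and Gauss hypergeometric functions, with arbitrary constant parameters and nested to any depth.

\begin{theorem}\label{th:closed}
For any values of the powers, noise levels, scale parameters, and impairment levels, $\Pout$ has a closed form on $(0,1/d)$ if and only if
\begin{enumerate}
\item $N=1$; or
\item $N=2$, the gain is fixed, and $\alpha_1\in\Z$; or
\item $N=2$, the gain is variable, and $\alpha_1,\alpha_2\in\Z$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proofs}.
\end{IEEEproof}

In particular, three Rayleigh fading hops never admit a closed form, even with ideal hardware and equal SNRs.

\subsection{Higher-Order Special Functions}
Let $b_j$ be the square root of the parameter $q$ of the first hop of segment $j$, and let $b=b_1+\cdots+b_S$. Consider the condition
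\begin{equation}\label{eq:cond}
c^2+c'^2\ne b^2\qquad\text{for all }c,c'\in\{\pm b_1\pm\cdots\pm b_S\}.
\end{equation}
It always holds for fixed gain chains. For other chains it fails only on finitely many quadrics.

\begin{theorem}\label{th:sl}
Consider a chain that is not listed in Theorem~\ref{th:closed}.
\begin{enumerate}
\item Suppose that \eqref{eq:cond} holds, or that all relays have variable gain and all hops have the same $(q_i,\alpha_i)$. Then the Galois group of the equation in Theorem~\ref{th:order} contains $\mathrm{SL}_r$, and $\Pout$ is $k$-expressible if and only if $k\ge r$.
\item Suppose that \eqref{eq:cond} holds, and that some relay has fixed gain or some ratio $q_i/q_j$ is transcendental. Adjoin to $\C(x)$ finitely many Meijer $G$-functions, of any orders, with arguments algebraic in $x$. Then $\Pout$ lies in no $(r-1)$-tower over the resulting differential field.
\end{enumerate}
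\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proofs}.
\end{IEEEproof}

\begin{remark}
We have not proved part 1) for the remaining parameters that violate \eqref{eq:cond}. Theorems~\ref{th:series}--\ref{th:closed} hold there as well.
\end{remark}

\section{Illustrations}\label{sec:ill}

Table~\ref{tab} evaluates \eqref{eq:r} for the two pure protocols. Its entries equal to $2$ correspond to the Bessel formulas of \cite{BMD}. For two hops with variable gain, the order is $3$ if exactly one shape is an integer, and generically $4$ if neither is. Theorem~\ref{th:sl} shows that, for almost all SNRs, the bivariate functions in \cite{XWA} cannot be reduced to univariate Meijer $G$-functions of algebraic arguments.

\begin{table}[h]
\centering
\caption{The order $r$ of an $N$-hop chain}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|c|cccc}
Gain & Shapes & $r$ & $N=2$ & $3$ & $4$ & $5$\\ \hline
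Fixed & $\alpha_1$ integer & $2^{N-1}$ & 2&4&8&16\\
Fixed & none integer & $2^N-1$ & 3&7&15&31\\
Variable, distinct $q_i$ & all integer & $N\binom{N-1}{\lfloor (N-1)/2\rfloor}$ & 2&6&12&30\\
Variable, distinct $q_i$ & none integer & $N2^{N-1}$ & 4&12&32&80\\
Variable, identical hops & integer & $\lfloor (N+1)^2/4\rfloor$ & 2&4&6&9\\
Variable, identical hops & non-integer & $N(N+1)/2$ & 3&6&10&15
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}

One convergent series gives the OP of every AF chain with hardware impairments under Nakagami-$m$ fading. A closed form exists only for one hop and for the dual-hop cases of \cite{BMD}, with the second shape left free under fixed gain. In the other cases the required order of special functions is, generically, the explicit number $r$, which grows exponentially with the number of hops.

\appendices

\section{Useful Lemmas}\label{app:lemmas}

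\subsection{A Matrix Recurrence}
Fix a segment. In this appendix $\mu(s)$ denotes $\E\{Y^s\}$, $\varphi_k(s)$ denotes $\Gamma(-s)\E\{Y_k^s\}$, and $M(s)$ denotes $\E\{T^s\}$. The proof of Theorem~\ref{th:series} shows that this agrees with \eqref{eq:phi}. Let $\bmu$ be the vector with entries
\begin{equation}
\mu_J(s)=(-s)_{|J|}\,\E\Big\{Y^s\prod_{k\in J}\frac{V_k}{Y}\Big\},\qquad J\subset\{1,\ldots,n\}.
\end{equation}
It is holomorphic for $\Re s<\min_k\alpha_k$, and $\mu_\emptyset=\mu$. Define $\bA=\bA_1$ and $\bB=\bB_1$ by $\bA_{n+1}=0$, $\bB_{n+1}=1$, and
\begin{equation}
\bA_k=\begin{pmatrix}\bA_{k+1}&-\bB_{k+1}\\0&\alpha_k\bI\end{pmatrix},\qquad
\bB_k=\begin{pmatrix}\bI&0\\q_k\bI&\bI\end{pmatrix},
\end{equation}
where the second block consists of the sets that contain $k$.

\begin{lemma}\label{lem:rec}
The vector $\bmu$ extends meromorphically to $\C$, with poles only in $\{\alpha_1,\ldots,\alpha_n\}+\Z_{\ge0}$, and
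\begin{equation}\label{eq:rec}
\bB\bmu(s-1)=(\bI-\bA/s)\bmu(s).
\end{equation}
In vertical strips, it decays faster than any power of $|\Im s|$. If $\Re s$ is bounded and $s$ stays at a positive distance from $\{0,\alpha_1,\ldots,\alpha_n\}+\Z$, then uniformly in $s$ and in integers $K\geq 1$,
\begin{equation}\label{eq:growth}
\|\bmu(s+K)\|\le Ce^{C\sqrt K}\|\bmu(s)\|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $\mathbf g_{n+1}(z)=e^{-z}$ and $\mathbf g_k=e^{-z}(\mathbf u,\mathbf v)$, where $\mathbf u=\E\{\mathbf g_{k+1}(z')\}$, $\mathbf v=\E\{z'\mathbf g_{k+1}(z')\}$, and $z'=q_kz/X_k$. We claim that
\begin{equation}\label{eq:ode}
z\partial_z\mathbf g_k=(\bA_k-z\bB_k)\mathbf g_k.
\end{equation}
By induction, $z\partial_z\mathbf u=\bA_{k+1}\mathbf u-\bB_{k+1}\mathbf v$. Integration by parts gives $z\partial_z\E\{\psi(z')\}=\E\{(\alpha_k-X_k)\psi(z')\}$, so $z\partial_z\mathbf v=\alpha_k\mathbf v-q_kz\mathbf u$. This proves \eqref{eq:ode}.

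The entries of $\mathbf g_1$ are $z^{|J|}\E\{e^{-zY}\prod_{k\in J}V_k\}$, so $\int_0^\infty z^{-s-1}\mathbf g_1\,dz=\Gamma(-s)\bmu(s)$ for $\Re s<0$. Transforming \eqref{eq:ode} gives \eqref{eq:rec}. The matrix $\bA$ has the simple eigenvalue $0$, and its other eigenvalues are the $\alpha_k$. Hence $(\bI-\bA/s)^{-1}$ has poles only at the $\alpha_k$, which gives the continuation.

Each $\mu_J$ is a polynomial combination of terms $\E\{Y^{s-i}\omega\}$ with $i\ge0$, where $\omega=\prod_{k\in J}V_k/(Y-1)$ is bounded and independent of $X_1$. Condition on $X_2,\ldots,X_n$ and integrate by parts repeatedly in $\log Y$. Each step gains a factor $1/(s-i)$ and inserts a polynomial in $X_1$ and $1/(Y-1)\le X_1/q_1$. This proves the decay for $\Re s<\min_k\alpha_k$, and \eqref{eq:rec} carries it to all strips.

Finally, use the norms $\|(\mathbf u,\mathbf v)\|_j=\|\mathbf u\|+j^{-1/2}\|\mathbf v\|$, which decrease with $j$. In the $j$th norm, both $\bB$ and $(\bI-\bA/(s+j))^{-1}=\bI+O(1/j)$ have operator norm $1+O(j^{-1/2})$. Multiplying over $j\le K$ gives \eqref{eq:growth}.
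\end{IEEEproof}

\subsection{Results from the Literature}
A \emph{difference module} is a finite-dimensional $\C(s)$-space with a bijective shift operator $\tau$ such that $\tau s=(s+1)\tau$. It is also a module over $\cD=\C[\tau^{\pm1}]\langle\tau\partial_\tau\rangle$, with $\tau\partial_\tau=-s$. These are the rules of the Mellin transform $F\mapsto\int_0^\infty\tau^{s-1}F\,d\tau$. An irreducible difference module $\cN$ has a unique simple $\cD$-submodule $\cN_0$; see Lemma~\ref{lem:local}. We call $W=\C(\tau)\otimes_{\C[\tau^{\pm1}]}\cN_0$ its \emph{differential module}. It is irreducible if nonzero, and it is nonzero in all our applications.

Put $\lambda=-s$. We call a difference module \emph{subexponential} if it has a basis of formal solutions at infinity of the form $e^{-Q(\lambda)}\lambda^\beta$ times a Puiseux series in $1/\lambda$, possibly with logarithms, where each \emph{exponent} $Q$ is a linear combination of rational powers $\lambda^p$ with $0<p<1$. In the same way, the exponents $E$ of $W$ at $\tau=1$ are the combinations of negative powers of $t$ for which $e^{-E}$ is the exponential factor of a formal solution. Exponents are counted with multiplicity. We use four known facts.

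\begin{itemize}
\item[(F1)] \cite[Chs.~1 and 6]{PS97} The modules obtained from a difference module by tensor constructions and subquotients correspond to the representations of its Galois group $\cH$, and $\cH/\cH^\circ$ is cyclic. In the subexponential case, $\cH$ contains a torus whose character group is the $\Z$-span of the exponents and whose weights are the exponents.

\item[(F2)] (Stationary phase \cite{GL,GS}; the local formula is that of \cite{Sab} in the coordinate $\log\tau$.) If $\cN$ is irreducible and subexponential, then $W$ is singular at most at $0,1,\infty$, and is regular singular at $0$ and $\infty$. Each class of $m$ conjugate exponents $Q\ne0$ of degree $p/m$ yields $m-p$ conjugate exponents $E$. They are found by eliminating $\lambda$ from $Q'(\lambda)=\log\tau$ and $E=Q-\lambda\log\tau$, and dropping bounded terms. These are all the nonzero exponents of $W$ at $1$. If no $Q$ is zero, the formal monodromy is trivial on the part with $E=0$.

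\item[(F3)] \cite[Chs.~1--3]{PS03} The differential Galois group of $W$ contains a torus whose character group is the $\Z$-span of the $E$ and whose weights are the $E$. It also contains the formal monodromy $\varpi$ at $1$, which permutes the weight spaces according to $t\mapsto e^{2\pi i}t$.

\item[(F4)] \cite{GQS} An irreducible complex Lie subalgebra of $\mathfrak{gl}_r$ that contains a matrix of rank one is $\mathfrak{sl}_r$ or $\mathfrak{sp}_r$, possibly extended by the scalars.
\end{itemize}

The group of a subexponential module is connected. Otherwise (F1) would give a tensor construction with a rank-one subquotient solved by $\zeta^s$ for a root of unity $\zeta\ne1$, and this is not subexponential.

\subsection{Local Indices}
Let $\Lambda$ be a $\C[s]$-lattice in a difference module, and let $a\in\C$. For large $j$, the localizations of $\tau^{\pm j}\Lambda$ at $a$ depend on neither $j$ nor $\Lambda$. Call them $\Lambda_a^\pm$. There is a basis $(v_i)$ of $\Lambda_a^+$ such that $((s-a)^{-\varepsilon_i}v_i)$ is a basis of $\Lambda_a^-$. We write $\varepsilon_a$ for the list of the integers $\varepsilon_i$. Under tensor products and symmetric powers, its entries add like weights. For the module spanned by $q^s\Gamma(\alpha-s)$, it is the single number $-[\alpha-a\in\Z]$. The following lemma is a form of the local correspondence in \cite{HC}.

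\begin{lemma}\label{lem:local}
Let $\cN$ be irreducible. Its unique simple $\cD$-submodule is
\[
\cN_0=\{v:v\in\Lambda_a^++\Lambda_a^-\text{ for all }a\}.
\]
If $W$ is regular singular at $0$, the Jordan blocks of its monodromy there that belong to the powers $\tau^{-a+\Z}$ have as sizes the positive entries of $\varepsilon_a$. The same holds at $\infty$ with $-\varepsilon_a$.
\end{lemma}
\begin{IEEEproof}
A lattice agrees with $\Lambda_a^+$ or $\Lambda_a^-$ at all but finitely many $a$. Hence $\cN_0$ is a nonzero submodule with localizations $\Lambda_a^++\Lambda_a^-$. Any nonzero submodule contains a lattice and all its shifts, so it contains $\cN_0$.

Let $\mathcal F$ consist of the $v\in\cN_0$ that lie in $\Lambda_a^+$ whenever $\Re a>0$. It is generated over $\C[\tau]\langle s\rangle$ by the lattice of those of its elements that lie in $\Lambda_a^-$ whenever $\Re a<-1$, and $\mathcal F[\tau^{-1}]=\cN_0$. By regularity, $\mathcal F$ localizes at $\tau=0$ to a lattice in $W$ that is stable under $\tau\partial_\tau$. The residue is the action of $-s$ on
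\[
\mathcal F/\tau\mathcal F=\bigoplus_{-1<\Re a\le0}(\Lambda_a^++\Lambda_a^-)/\Lambda_a^+
=\bigoplus_{-1<\Re a\le0}\ \bigoplus_{\varepsilon_i>0}\C[s]/(s-a)^{\varepsilon_i}.
\]
No two eigenvalues differ by a nonzero integer, so the monodromy has the same blocks as the residue. The substitution $(\tau,s)\mapsto(1/\tau,-s)$ gives the claim at $\infty$.
\end{IEEEproof}

\subsection{The Difference Module of a Chain}

\begin{lemma}\label{lem:seg}
The $\C(s)$-span $\cM$ of the functions $\mu_J$ is an irreducible subexponential module of dimension $2^n$, with the following properties.
\begin{enumerate}
\item Its exponents are the $2^n$ branches of $Q=2(\ell_1+\cdots+\ell_n)$, where $\ell_0=\lambda$ and $\ell_k^2=q_k\ell_{k-1}$. Up to a factor, their only $\Z$-linear relation is that their sum vanishes.
\item Its Galois group contains $\mathrm{SL}_{2^n}$.
\item $\varepsilon_a(\cM)=[a\in\Z]-\cK_a$.
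\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Fix a branch and divide the $J$th coordinate of \eqref{eq:rec} by $\prod_{k\in J}\ell_k$. Mark the rescaled matrices by tildes and put $\bR_k=\ell_{k-1}(\tilde\bB_k-\bI)-\tilde\bA_k$. Since $\ell_1^2=O(\lambda)$, the system becomes
\[
\mathbf y(\lambda+1)=\Big(\bI-\frac{\bR_1+O(1)}{\lambda}\Big)\mathbf y(\lambda),
\]
and
\[
\bR_k=\ell_k\begin{pmatrix}0&\bI\\ \bI&0\end{pmatrix}
+\begin{pmatrix}-\tilde\bA_{k+1}&\ell_k(\tilde\bB_{k+1}-\bI)\\0&-\alpha_k\bI\end{pmatrix}.
\]
The second matrix is $O(\ell_{k+1})$, where $\ell_{n+1}=1$. Its diagonal block on the $(+\ell_k)$-eigenspace of the first matrix is $(\bR_{k+1}-\alpha_k\bI)/2$. The usual formal splitting separates the two eigenspaces by a change of basis $\bI+O(\ell_{k+1}/\ell_k)$. It changes the diagonal blocks by $O(\ell_{k+1}^2/\ell_k)+O(1)=O(1)$, where the second term comes from shifting the change of basis. After $n$ steps we reach a scalar equation with multiplier $1-\lambda^{-1}\sum_k2^{1-k}\ell_k+O(1/\lambda)$. Its exponent is $Q$, because $\ell_k$ is proportional to $\lambda^{2^{-k}}$.

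The $2^n$ branches are distinct, so they are all the exponents. They are conjugate, so the system \eqref{eq:rec} is irreducible, and its nonzero realization $\cM$ has dimension $2^n$. Number the branches cyclically and suppose that $\sum_ja_jQ_j=0$ with $a_j\in\Z$. Then $\sum_ja_jz^j$ vanishes at a primitive $2^k$th root of unity for each $1\le k\le n$. It is therefore divisible by $(z^{2^n}-1)/(z-1)$, so all $a_j$ are equal.

2) By 1) and (F1), the group contains the diagonal torus of $\mathrm{SL}_{2^n}$. Its Lie algebra is therefore spanned by diagonal and elementary matrices. The group is connected and irreducible, so all off-diagonal elementary matrices occur.

3) Let $\Phi_k$ be the module spanned by the shifts of $\varphi_k$. By 1), applied to hops $k,\ldots,n$, it is irreducible of dimension $2^{n-k+1}$. It has the system $\bB_k\boldsymbol\varphi(s-1)=(\bA_k-s)\boldsymbol\varphi(s)$, so $\Lambda_a^-\subset\Lambda_a^+$ and $\varepsilon_a(\Phi_k)\le0$.

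With $z=1/\tau$, the functions $g_k=\E\{e^{-zY_k}\}$ and $e^zg_k$ have the Mellin transforms $\varphi_k(s)$ and $q_k^s\Gamma(\alpha_k-s)\varphi_{k+1}(s)/\Gamma(\alpha_k)$. Multiplication by $e^z$ maps the simple submodule of $\cD g_k$ onto that of $\cD(e^zg_k)$. Both are regular singular at $z=0$ by \eqref{eq:ode}, with the same monodromy. By Lemma~\ref{lem:local}, the list $-\varepsilon_a(\Phi_k)$ therefore consists of $-\varepsilon_a(\Phi_{k+1})+[\alpha_k-a\in\Z]$ and $2^{n-k}$ further zeros. Starting from $-\varepsilon_a(\Phi_{n+1})=[a\in\Z]$, we get $-\varepsilon_a(\Phi_1)=\cK_a$. Division by $\Gamma(-s)$ gives the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:chain}
Let the similarity classes of segments have sizes $k_1,k_2,\ldots$ and representative modules $\cM_1,\cM_2,\ldots$ The module $\cN$ spanned by the shifts of $M$ is irreducible and isomorphic to $\bigotimes_j\mathrm{Sym}^{k_j}\cM_j$. Moreover, $M\in\cN_0$.
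\end{lemma}
\begin{IEEEproof}
Raising $\alpha_k$ by one replaces $\mu$ by $\E\{X_kY^s\}/\alpha_k$. Integration by parts shows that this equals $\mu+\alpha_k^{-1}\sum_{j\ge k}\mu_{\{j\}}$, which lies in $\cM$. By irreducibility, similar segments have the same space $\cM$.

The Galois group of $\bigoplus_j\cM_j$ is connected and reductive. By Lemma~\ref{lem:seg}, each $\cM_j$ is the standard representation, or its dual, of one simple ideal of the Lie algebra. Suppose that the modules $\cM$ and $\cM'$ of two segments belong to the same ideal. Then $\cM'\cong\cM\otimes\mathcal L$ or $\cM'\cong\cM^\vee\otimes\mathcal L$, where $\mathcal L$ has rank one and hence exponent $0$. For $n=1$, the second case reduces to the first. For $n\ge2$, it would require a branch with $\ell_1<0$ and $\ell_2<0$ for $\lambda>0$, contradicting $\ell_2^2=q_2\ell_1$.

Thus the exponents agree, and the branch with positive coefficients determines the $q_k$. The lists $\varepsilon_a$ agree up to an additive constant, which is zero because both have maximum $[a\in\Z]$. The sum of the entries of $\cK_a$ is
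\begin{equation}\label{eq:sum}
[a\in\Z]+\sum_{k:\ \alpha_k-a\in\Z}2^{n-k},
\end{equation}
and this determines which $\alpha_k$ lie in $a+\Z$. So the segments are similar.

Different classes therefore belong to different ideals, and $\bigotimes_j\mathrm{Sym}^{k_j}\cM_j$ is irreducible. Multiplication of functions embeds it in the meromorphic functions, and the image contains $M$.

Finally, iterating \eqref{eq:rec} forward shows that $\mu\in\Lambda_a^+$ unless $a$ is a negative integer. Iterating backward shows that $\mu\in\Lambda_a^-$ if $a$ is a negative integer. Both statements pass to the product $M$, so $M\in\cN_0$.
\end{IEEEproof}

\subsection{The Differential Module of a Chain}
Let $W$ be the differential module of this $\cN$, with solution space $\cV$, Galois group $\cG$, and Lie algebra $\fg$. The \emph{level} of an exponent $E$ is its coefficient of $1/t$.

\begin{lemma}\label{lem:W}
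The following statements hold for every chain.
\begin{enumerate}
\item The monodromy at $0$ is unipotent, and its block sizes are the positive values of the states. Hence $\dim\cV=r$.
\item We have $r\ge\chi/2$. The inequality is strict if $S\ge2$, except in case 3) of Theorem~\ref{th:closed}.
\item The exponents of positive level are
\begin{equation}\label{eq:E}
E=\frac{c^2}{t}+2\sum_{j=1}^S\sum_{k\ge2}\ell_{j,k},\qquad
\ell_{j,1}=\frac{\delta_jb_jc}{t},\qquad \ell_{j,k}^2=q_{j,k}\ell_{j,k-1},
\end{equation}
where $\delta_j=\pm1$, $c=\sum_j\delta_jb_j>0$, and $q_{j,k}$ belongs to hop $k$ of segment $j$. There is one exponent for each choice of signs and roots, up to permutations of similar segments, and there are at most $\chi/2$ in total. All other exponents are combinations, possibly zero, of powers $t^{-1/(2^i(2^l-1))}$ with $i\ge0$ and $l\ge2$.
\item $\cV$ is a direct sum of irreducible $\fg$-modules, called \emph{components}, that $\varpi$ permutes cyclically. All components have the same levels, with multiplicities. If their number is even, then $W\cong W\otimes t^{1/2}$.
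\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) By Lemmas~\ref{lem:seg} and \ref{lem:chain}, $\varepsilon_0(\cN)$ lists the values of the states, and $\varepsilon_a(\cN)\le0$ for $a\notin\Z$. Apply (F2) and Lemma~\ref{lem:local}.

2) Choose a state uniformly, and distribute the positions selected in each class among its segments in random order. Let $e_j$ be the entry given to segment $j$. Its position is uniform. At least half the entries of an index list equal $1$, and their sum is nonnegative by \eqref{eq:sum}. Dissimilar segments are independent. For two similar segments with lists of length $m$, the second repeats the position of the first with probability $2/(m+1)$ and takes each other position with probability $1/(m+1)$. In both cases $\E\{e_j\mid e_1=1\}\ge0$. Therefore
\[
r/\chi=\E\{e^+\}\ge\Pr\{e_1=1\}+\E\{e^+[e_1\ne1]\}\ge1/2.
\]
Let $S\ge2$. If possible, take as segment $1$ one that is not a single hop of integer shape. Its list either has more than half its entries equal to $1$, or contains a $0$. Either property makes the last inequality strict. If there is no such segment and $N\ge3$, the event $e_1=-1$, $e_2=\cdots=e_N=1$ does so.

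3) The exponents $Q$ of $\cN$ are the sums of one branch per segment, up to permutations of similar segments. If $Q=2c\lambda^{1/2}+O(\lambda^{1/4})$ with $c\neq0$, the leading term has its critical point at $\lambda^{1/2}=c/t$. The remaining terms are at most the square root of the leading one, so the displacement of the critical point changes $E$ only by $O(1)$. This gives \eqref{eq:E}, with opposite sign vectors giving the same exponents. If $c=0$ and $Q\ne0$, the leading power is $\lambda^{2^{-l}}$ for some $l\ge2$. The same argument applies with $\lambda$ proportional to $t^{-2^l/(2^l-1)}$.

4) The group $\cG/\cG^\circ$ corresponds to a finite covering branched at most over $0,1,\infty$. By 1), it is unbranched over $0$. It is thus given by a root of $t$, and $\varpi$ generates $\cG/\cG^\circ$. Clifford's theorem for a cyclic quotient gives the decomposition, and $\varpi$ preserves levels. If the number of components is even, $\cV$ is induced from the subgroup that fixes $t^{1/2}$.
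\end{IEEEproof}

The top level is $b^2$. Let $E_*$ be the exponent \eqref{eq:E} with all signs and roots positive. It has multiplicity one. It is the largest exponent when the real parts of the coefficients of $t^{-1},t^{-1/2},t^{-1/4},\ldots$ are compared lexicographically.

The last lemma is Singer's obstruction \cite{Si85,Si88} in the form that we need.

\begin{lemma}\label{lem:tower}
Consider an irreducible equation over a differential field with constants $\C$. If the Lie algebra of its Galois group has a simple ideal of dimension greater than $k^2$, then no nonzero solution lies in a $k$-tower over that field.
\end{lemma}
\begin{IEEEproof}
The Lie algebra is reductive. Let $\mathfrak s$ be the sum of its simple ideals of dimension greater than $k^2$. Each step of the tower replaces the Lie algebra by an ideal of codimension at most $k^2$, which still contains $\mathfrak s$. A solution in the last field is therefore annihilated by $\mathfrak s$. The vectors annihilated by $\mathfrak s$ form a proper subspace that is invariant under the original group, so this subspace is zero.
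\end{IEEEproof}

\section{Proof of Theorems}\label{app:proofs}

\subsection*{Proof of Theorem~\ref{th:series}}
Choose $c_0\in(0,1)$ so small that $(0,c_0]$ contains no point of $\{\alpha_1,\ldots,\alpha_N\}+\Z$. For $Z>0$, the Mellin--Barnes formula reads
\[
\Gamma(-s)(1+Z)^s=\frac1{2\pi i}\int\Gamma(u-s)\Gamma(-u)Z^u\,du,\qquad \Re s<\Re u<0.
\]
Take $Z=q_kY_{k+1}/X_k$ and average. This expresses $\varphi_k(s)$ as the integral of the function in \eqref{eq:phi}. Move the line to $\Re u=c_0+K$. There, the reflection formula bounds $\Gamma(u-s)\Gamma(\alpha_k-u)$ by a fixed power of $|u|$. Also $|\Gamma(-u)|\le|\Gamma(-c_0-i\Im u)|/K!$. By \eqref{eq:growth}, the remaining integral is $O(q_k^Ke^{C\sqrt K}/K!)$, and the same estimate on small circles bounds the individual residues. These bounds are locally uniform in $s$, so \eqref{eq:phi} follows by analytic continuation. Independence of the segments gives $M=\prod\mu$.

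Mellin inversion now gives
\[
\Pr\{T\ge\tau\}=\frac1{2\pi i}\int_{\Re s=c_0}\frac{M(s)}{s}\tau^{-s}\,ds.
\]
By Lemma~\ref{lem:rec}, we may move this line to $\Re s=c_0+K$. We collect the terms of \eqref{eq:series} with $p\le K$, and the remaining integral is at most $C\tau^{-K}e^{C\sqrt K}$.

\subsection*{Proof of Theorem~\ref{th:order}}
Applying \eqref{eq:growth} on small circles around the poles shows that \eqref{eq:series} converges locally uniformly for complex $\tau$ near $(1,\infty)$. So $F(\tau)=\tau f(\tau)$ is analytic on $(1,\infty)$. It vanishes on $(0,1]$ and is smooth on $(0,\infty)$, because its Mellin transform $M$ decays rapidly. An element of $\cD$ therefore annihilates a germ of $F$ on $(1,\infty)$ if and only if it annihilates $M$. Hence $\cD F\cong\cD M=\cN_0$ by Lemma~\ref{lem:chain}. The $\C(\tau)$-span of the derivatives of $f$ is thus the irreducible module $W$. Parts 1) and 2) of Lemma~\ref{lem:W} complete the proof.

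\subsection*{Proof of Theorem~\ref{th:closed}}
In the three listed cases, \eqref{eq:r} gives $r\le2$. Then $f$, and with it $\Pout$, has a closed form.

Consider any other chain. If $S=1$, then \eqref{eq:r} gives $r\ge3$, and the claim follows from the one-segment case of Theorem~\ref{th:sl}, which is proved independently below. Let $S\ge2$ and suppose that $\Pout$ has a closed form. Then so does $f$, and Lemma~\ref{lem:tower} shows that every simple ideal of $\fg$ is $\mathfrak{sl}_2$. Each component is a character times a tensor product of irreducible $\mathfrak{sl}_2$-modules. Consequently:
\begin{itemize}
\item[(i)] the exponents of a component, with multiplicities, are symmetric about their mean;
\item[(ii)] the Jordan block sizes of a unipotent element on a component all have the same parity.
\end{itemize}

\emph{Case A: all relays have variable gain.} The top level has multiplicity one, so there is only one component. If some shape is not an integer, the monodromy at $0$ has blocks of sizes $N$ and $N-1$. This contradicts (ii).

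If all shapes are integers, then $N\ge3$. Let $m_i$ be the number of states of value $i$. Then $m_i=m_{-i}$, $m_N=1$, and
\[
r-\frac\chi2=\sum_{i>0}(i-1)m_i-\frac{m_0}2.
\]
Let $k$ be the size of one similarity class, and let $m'_i$ count the states of the other classes. Then $m_0=m'_{-k}+m'_{-k+2}+\cdots+m'_k$. Since $m'_{-k}=m'_k$, we get $m_2\ge m_0-m'_{-k}\ge m_0/2$. Hence $r-\chi/2\ge N-1\ge2$. The lowest level, $0$, thus has multiplicity at least two. This contradicts (i).

\emph{Case B: some segment has at least two hops.} Since $r>\chi/2$, every component contains the levels $0$ and $b^2$. By (i), a difference of two top-level exponents of a component is also a difference of two level-zero exponents. By Lemma~\ref{lem:W}, these two kinds of differences involve disjoint sets of powers of $t$. So each component has just one distinct exponent of top level, and just one of level zero.

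It follows that all top-level exponents are conjugate under $\varpi$, and their coefficients of $t^{-1/2}$ agree up to sign. By \eqref{eq:E}, this is possible only if exactly one segment has length $n\ge2$. There are then $m=2^{n-1}$ top-level exponents, all simple, and hence $m$ components.

The level-zero exponent of a component is fixed by $\varpi^m$. No power $t^{-1/(2^i(2^l-1))}$ with $l\ge2$ is fixed by $\varpi^m$, so this exponent is zero. No exponent $Q$ of $\cN$ vanishes, because exactly one segment contributes a term in $\lambda^{1/4}$. By (F2), $\varpi$ acts trivially on the level-zero space. But it permutes the $m\ge2$ nonzero summands of this space cyclically, which is a contradiction.

\subsection*{Proof of Theorem~\ref{th:sl}}
\emph{Part 1).} We have $r\ge3$, by \eqref{eq:r} if $S=1$ and by Theorem~\ref{th:closed} if $S\ge2$. As an antiderivative of $-f$, the OP is $r$-expressible. Since $r^2-1>(r-1)^2$, Lemma~\ref{lem:tower} reduces the claim to $\fg\supset\mathfrak{sl}_r$.

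\emph{One segment.} There are $2^{N-1}$ nonzero exponents. We first show that there is only one component. If $r>2^{N-1}$, the exponent $0$ occurs in every component, and $\varpi$ acts trivially on its space by (F2). So $\varpi$ fixes every component, and there is only one.

If $r=2^{N-1}$, then $\alpha_1\in\Z$ and $N\ge3$. The number of components divides $r$. If it exceeded one, we would have $W\cong W\otimes t^{1/2}$, and the monodromy at $\infty$ would have equally many blocks for $a$ and $a+1/2$. These blocks correspond to the positive entries of $\cK_a-[a\in\Z]$. There are $2^{N-2}$ of them for $a=\alpha_2$, and at most $2^{N-3}$ for $a\notin\alpha_2+\Z$. So again there is only one component.

The nonzero exponents are $\Z$-linearly independent. Indeed, by the argument of Lemma~\ref{lem:seg}, their lower-order terms force all coefficients of a relation to be equal, and their common term $q_1/t$ then forces them to vanish. By (F3), $\fg$ contains a projection of rank one. As $r\ge3$, (F4) gives $\fg=\mathfrak{gl}_r$.

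\emph{Several segments under \eqref{eq:cond}.} Taking $c=b$ in \eqref{eq:cond} shows that no signed sum vanishes. So no $Q$ is zero, and $0$ is the only possible exponent of level zero. It occurs because $r>\chi/2$. As above, (F2) shows that there is only one component.

Choose a maximal torus that contains the torus of (F3), and order its characters compatibly with the lexicographic order of exponents. The highest weight of $\cV$ restricts to $E_*$ and the lowest to $0$. Let $\vartheta$ be the highest root of a simple ideal of $\fg$. Subtracting $\vartheta$ from the highest weight gives a weight, and so does adding $\vartheta$ to the lowest. Their restrictions $E$ and $E'$ satisfy $E+E'=E_*$. By \eqref{eq:cond}, one of them has level zero and is therefore $0$. Since $E_*$ is simple, $E\ne E_*$. Hence $E=0$, and $\vartheta$ restricts to $E_*$.

A root vector for $-\vartheta$ thus lowers exponents by $E_*$. It can be nonzero only on the line of $E_*$, so it has rank one. By (F4), it remains to exclude $\mathfrak{sp}_r$. In that case the levels would be symmetric about $b^2/2$. The level $(b-2b_1)^2$ lies strictly between $0$ and $b^2$, and together with its mirror image it would violate \eqref{eq:cond}.

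\emph{Identical hops.} There are $\lceil N/2\rceil$ positive levels, all simple, so there is only one component. By Table~\ref{tab}, the level-zero space $\cV_0$ has dimension at least two. Grade $\fg$ by level. As the lowest piece of an irreducible module, $\cV_0$ is irreducible under the reductive algebra $\fg_0$. So $[\fg_0,\fg_0]\cV_0=\cV_0$, whereas $[\fg_0,\fg_0]$ annihilates the other level spaces, which are lines. Choose $X\in\fg$ homogeneous of positive level with $X\cV_0\ne0$, and then $Z\in[\fg_0,\fg_0]$ with $XZ\ne0$. The element $[X,Z]=XZ$ has rank one. The extreme levels have different multiplicities, which excludes $\mathfrak{sp}_r$, and (F4) applies.

\emph{Part 2).} Let $\mathbb F$ be generated by the algebraic arguments and by all solutions of the corresponding pulled-back Meijer equations. Let $\mathbb L$ be the algebraic closure of $\C(\tau)$ in $\mathbb F$. The group of $W$ over $\mathbb L$ contains $\mathrm{SL}_r$. Its group over $\mathbb F$ is a normal subgroup of this, so it either contains $\mathrm{SL}_r$ or is scalar. In the first case, Lemma~\ref{lem:tower} gives the claim.

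In the second case, $\mathrm{Gal}(\mathbb F/\mathbb L)$ maps onto $\mathrm{PGL}_r$. The kernels of its actions on the individual equations have trivial intersection. They cannot all map onto the simple group $\mathrm{PGL}_r$, since their iterated commutator would then be both trivial and surjective. So one of them maps trivially, and $\mathrm{End}(W)$ is a subquotient of a tensor construction on a single pulled-back Meijer equation.

At any place, the exponents of such an equation are zero or root-of-unity multiples of one function \cite[Ch.~3]{Katz}. Hence any two nonzero differences of exponents of $W$ at $\tau=1$ would have a constant algebraic ratio. This fails in each case:
\begin{itemize}
\item If some relay has fixed gain and $0$ is an exponent, there are differences with leading powers $t^{-1}$ and $t^{-1/2}$.
\item If $0$ is not an exponent, then $S=1$ and $N\ge3$, and there are differences with leading powers $t^{-1/2}$ and $t^{-1/4}$.
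\item If all relays have variable gain, then $0$, $b^2/t$, and all $(b-2b_j)^2/t$ are exponents. Algebraic ratios would make every $b_j/b$, and hence every $q_i/q_j$, algebraic.
\end{itemize}
So the second case does not occur.

\end{document}
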